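\documentclass[letterpaper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rt}{Ram\'irez's Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
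\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Schmidt's Theorem with random fractions]{Schmidt's Theorem with random fractions, and Khintchine's Theorem for singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each denominator $n$, choose $f(n)$ numerators at random. Ram\'irez proved that Khintchine's Theorem almost surely holds for the resulting fractions if the average order of $f$ is positive and bounded, or linear. We treat every $f$, and we count the approximations. Almost surely, for all monotonic approximation functions at once, their number obeys an asymptotic formula whose error has the optimal exponent $1/2+\eps$. This determines the $f$ for which Ram\'irez's statement holds, answering a question of his. For regularly growing $f$ we also replace Lebesgue measure by singular measures. With $n^\alpha$ numerators, Khintchine's Theorem holds for every measure of Frostman exponent greater than $2\alpha/(1+\alpha)$, simultaneously for all inhomogeneous shifts, and this threshold is sharp.
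\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Write $[n]:=\{1,\dots,n\}$, and let $P=(P_n)_{n\geq1}$ be a sequence of sets of numerators $P_n\subset[n]$. For $\Psi:\NN\to\RR_{\geq0}$, put
\[
W^P(\Psi):=\Big\{x\in[0,1]:\Big|x-\frac an\Big|<\Psi(n)\text{ for infinitely many }(a,n)\text{ with }a\in P_n\Big\}.
\]
If $P_n=[n]$ and $\Psi$ is non-increasing, Khintchine's Theorem~\cite{Khintchine} says that the Lebesgue measure $\lambda$ of this set is $1$ or $0$ according as $\sum n\Psi(n)$ diverges or converges. Schmidt's Theorem~\cite{Schmidt} refines it, for non-increasing $n\Psi(n)$, to an asymptotic formula for the number of solutions, with an error of essentially square-root size.

Ram\'irez~\cite{Ramirez} chose the numerators at random. Fix integers $0\leq f(n)\leq n$, and let $\PP_f$ be the law under which the $P_n$ are independent, each uniformly distributed among the $f(n)$-element subsets of $[n]$. To avoid trivialities we always assume that $f(n)>0$ infinitely often. Let $F(N):=\sum_{n\leq N}f(n)$.

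\begin{rt}[{\cite[Theorem 1.2]{Ramirez}}, 2017]
If $F(N)\asymp N$ or $F(N)\gg N^2$, then $\PP_f$-almost every $P$ has the following property:
\begin{equation}\label{eq:rkt}
\text{for every non-increasing $\Psi$,}\qquad
\lambda\big(W^P(\Psi)\big)=
\begin{cases}
1&\text{if }\sum f(n)\Psi(n)=\infty,\\
0&\text{if }\sum f(n)\Psi(n)<\infty.
\end{cases}
\end{equation}
\end{rt}

He asked whether the same is true of an arbitrary $f$ \cite[Question 1.5]{Ramirez}. Note the order of the quantifiers: a single $P$ must serve uncountably many $\Psi$, including those chosen after looking at $P$.

Kaziulyt\.e and Ram\'irez~\cite{KR} later considered a model in which each $a\in[n]$ is kept independently with probability $p_n\ll(\log n)^{-\eps}$. Their zero--one law needs no monotonicity, but $\Psi$ is fixed before $P$ is drawn. On the deterministic side, Koukoulopoulos and Maynard~\cite{KM} proved the Duffin--Schaeffer Conjecture~\cite{DS} and Catlin's Conjecture. The approximations by reduced fractions were then counted by Aistleitner, Borda and Hauke~\cite{ABH}, and with error exponent $1/2+\eps$ by Koukoulopoulos, Maynard and Yang~\cite{KMY}.

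Our main result is a version of Schmidt's Theorem for random fractions, with Ram\'irez's order of quantifiers and no assumption on $f$. A rational number may be chosen with several denominators, and it should be counted only once. For rational $r\in(0,1]$, let $T(r)$ be the least $n$ with $nr\in P_n$, or $\infty$ if there is none. The expected number of $r$ with $T(r)=n$ is
\[
g(n):=\frac{f(n)}n\sum_{q\mid n}\varphi(q)\prod_{\substack{m<n\\ q\mid m}}\Big(1-\frac{f(m)}m\Big),
\]
and we put $G(N):=\sum_{n\leq N}g(n)$. With $\|\cdot\|$ denoting the distance to $\ZZ$, let
\[
R(x,N):=\#\big\{r:T(r)\leq N,\ \|x-r\|<\Psi(T(r))\big\},\qquad
S(N):=2\sum_{n\leq N}g(n)\Psi(n).
\]
For non-increasing $\Psi$, this $R(x,N)$ is the number of distinct rationals among the solutions $a/n$ of $\|x-a/n\|<\Psi(n)$ with $a\in P_n$ and $n\leq N$.

\begin{theorem}\label{thm:main}
Let $f$ be arbitrary. Then $\PP_f$-almost every $P$ has the following property. For every non-increasing $\Psi:\NN\to[0,1/2]$, for Lebesgue almost every $x$, and for every $\eps>0$,
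\[
R(x,N)=S(N)+O\big((1+S(N))^{1/2+\eps}\big),
\]
with an implied constant independent of $N$.
\end{theorem}

\begin{remark}
One cannot take $\eps=0$, even for $f\equiv1$. We check this at the end of \S\ref{sec:main}.
\end{remark}

\begin{corollary}\label{cor:dichotomy}
Let $f$ be arbitrary. For $\PP_f$-almost every $P$, and every non-increasing $\Psi:\NN\to\RR_{\geq0}$,
\[
\lambda\big(W^P(\Psi)\big)=
\begin{cases}
1&\text{if }\sum g(n)\Psi(n)=\infty,\\
0&\text{if }\sum g(n)\Psi(n)<\infty.
\end{cases}
\]
\end{corollary}

If $f(n)\in\{0,n\}$ for all $n$, there is no randomness, and the corollary is a case of Catlin's Conjecture. In general it leads to the following answer to Ram\'irez's question.

\begin{theorem}\label{thm:which}\leavevmode
\begin{enumerate}
\item[(a)] Property~\eqref{eq:rkt} holds almost surely if $G(N)\gg F(N)$, and fails almost surely otherwise.
\item[(b)] We have $G(N)\gg F(N)$ if $\max_{n\leq N}f(n)\ll F(N)/N$, or if $F(N)\ll N$, or if $f$ is non-decreasing.
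\item[(c)] Suppose $h(n)\to\infty$ and $h(n)/n$ decreases to $0$. Then there is an $f$ with $F(N)\sim\sum_{n\leq N}h(n)$ for which~\eqref{eq:rkt} fails.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain Ram\'irez's Theorem. Part (c) shows that no average order strictly between his two is enough by itself, so the passage from $f$ to $g$ is necessary. That~\eqref{eq:rkt} fails for \emph{some} $f$ is implicit in the Duffin--Schaeffer-type examples that decrease on their support; see~\cite{CHPR}.

\medskip

We next ask how far Lebesgue measure can be generalized. Call $f$ \emph{regular} if it is positive and non-decreasing and $f(2n)\ll f(n)$. For irrational $x$, let $q_x(n)$ be the largest denominator of a convergent of $x$ that does not exceed $n$, and set
\[
\calB_f:=\Big\{x\in(0,1)\text{ irrational}:\sum_{n\geq1}\frac{f(n)}{n\,q_x(n)}<\infty\Big\}.
\]
For $f\equiv1$ this is the set of Brjuno numbers, whose convergents satisfy $\sum q_k^{-1}\log q_{k+1}<\infty$. It turns out that $\calB_f$ consists exactly of the points that obey Khintchine's dichotomy individually.

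\begin{theorem}\label{thm:points}
Let $f$ be regular and $x\in(0,1)$ irrational. Then $x\in\calB_f$ if and only if, for every non-increasing $\Psi$, the probability that $x\in W^P(\Psi)$ is $1$ or $0$ according as $\sum f(n)\Psi(n)$ diverges or converges.
\end{theorem}

A single point can always be defeated by a $\Psi$ that depends on $P$. A very mild continuity condition on a measure prevents this, even if an inhomogeneous shift may also depend on $P$. Let $W^P(\Psi,\gamma)$ be defined like $W^P(\Psi)$, with $(a+\gamma)/n$ in place of $a/n$.

\begin{theorem}\label{thm:measures}
Let $f$ be regular, and let $\mu$ be a Borel probability measure with $\mu(\calB_f)=1$ and
\begin{equation}\label{eq:dini}
\int_0^1\sup_x\mu\big(B(x,r)\big)\,\frac{dr}r<\infty.
\end{equation}
Then for $\PP_f$-almost every $P$, for every $\gamma\in\RR$ and every non-increasing $\Psi$,
\[
\mu\big(W^P(\Psi,\gamma)\big)=
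\begin{cases}
1&\text{if }\sum f(n)\Psi(n)=\infty,\\
0&\text{if }\sum f(n)\Psi(n)<\infty.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:frostman}
Let $f(n)=\lceil n^\alpha\rceil$ with $0\leq\alpha<1$. The conclusion of Theorem~\ref{thm:measures} holds for every probability measure on $[0,1]$ with $\mu(B(x,r))\ll r^s$ for some $s>2\alpha/(1+\alpha)$. For the natural measure on the middle-third Cantor set it holds for all such $\alpha$.
\end{corollary}

For comparison, when all fractions are available, Khintchine's Theorem for self-similar measures is due to B\'enard, He and Zhang~\cite{BHZ}. No Frostman exponent below $1$ suffices there, because the badly approximable numbers have full dimension. For general sequences of points in Ahlfors regular spaces, full measure for all monotonic radii at once was studied by Boshernitzan and Chaika~\cite{BC}.

The exponent $2\alpha/(1+\alpha)$ cannot be lowered. Also, condition~\eqref{eq:dini} admits measures with $\mu(B(x,r))\ll(\log(1/r))^{-1-\eps}$, and this $\eps$ cannot be removed.

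\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] Let $f(n)=\lceil n^\alpha\rceil$ with $0<\alpha<1$, and let $0<s<2\alpha/(1+\alpha)$. There are a probability measure with $\mu(B(x,r))\ll r^s$ and a decreasing $\Psi$ with $\sum f(n)\Psi(n)<\infty$ such that $\mu(W^P(\Psi))=1$ almost surely.
\item[(b)] Let $f$ be regular with $\calB_f\neq\emptyset$. There is a probability measure on $\calB_f$ with $\mu(B(x,r))\ll1/\log(1/r)$ such that, almost surely, some non-increasing $\Psi$ has $\sum f(n)\Psi(n)=\infty$ and $\mu(W^P(\Psi))=0$.
\end{enumerate}
\end{theorem}

Unlike Theorem~\ref{thm:main}, our results on singular measures do not cover every $f$. In particular, $\calB_f$ is empty when $\sum f(n)/n^2$ diverges. We leave the following open.

\begin{question}
Does~\eqref{eq:rkt} almost surely hold for every regular $f$ when $\lambda$ is replaced by a non-atomic self-similar measure?
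\end{question}

\section{Notation and preliminaries}\label{sec:notation}

The symbols $\ll$, $\gg$, $\asymp$ have their usual meanings, and $\sigma^2$ denotes variance with respect to $\PP=\PP_f$. We put $p_n:=f(n)/n$. A \emph{dyadic} number is one of $1,2,4,\dots$, and a \emph{block} is a finite, possibly empty, set of consecutive positive integers.

We work on $\TT=\RR/\ZZ$, with open balls $B(x,r)$. When the radii tend to $0$, it makes no difference to a point of $(0,1)$ whether our $\limsup$ sets are formed in $\TT$ or in $[0,1]$.

A finite family of random variables is \emph{negatively associated} (NA) if any two non-decreasing functions of disjoint subfamilies have non-positive covariance. We use the following facts from~\cite{JP}.
\begin{itemize}
\item The indicators of membership in a uniformly random subset of given size are NA.
\item A union of mutually independent NA families is NA.
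\item Non-decreasing functions of disjoint subfamilies of an NA family are NA.
\item If $(X_i)$ is NA and the functions $\phi_i\geq0$ are all non-decreasing, or all non-increasing, then
\begin{equation}\label{eq:NA}
\EE\prod_i\phi_i(X_i)\leq\prod_i\EE\phi_i(X_i),\qquad
\sigma^2\Big(\sum_i\phi_i(X_i)\Big)\leq\sum_i\sigma^2\big(\phi_i(X_i)\big).
\end{equation}
\end{itemize}

We also use the Rademacher--Menshov decomposition, in this form.

\begin{lemma}\label{lem:cells}
Let $Q$ be dyadic and $H>0$, and give the elements of $[N]$ non-negative weights of total at most $QH$. Then $[N]$ can be partitioned into $2Q$ consecutive blocks, called \emph{cells}, each of which is a singleton or has weight at most $H$. There is a list $\calD$ of at most $4Q$ blocks, including the cells and made up of $\log_2(4Q)$ partitions of $[N]$, such that every union of consecutive cells is a disjoint union of at most $2\log_2(4Q)$ members of $\calD$.
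\end{lemma}

\begin{proof}
For $1\leq i<Q$, make a cell of the first $n$, if any, at which the cumulative weight exceeds $iH$. At most $Q$ blocks remain, each of weight at most $H$. Add empty cells to reach $2Q$. Let $\calD$ list the unions of cells whose indices fill an interval $(u2^v,(u+1)2^v]\subset(0,2Q]$, with integers $u,v\geq0$. Any interval of indices is a disjoint union of such intervals, at most two of each length.
\end{proof}

\section{A variance bound for reduced fractions}\label{sec:variance}

This section contains the arithmetic input to Theorem~\ref{thm:main}. Fix $0<\rho\leq1$, and let
\[
N_q(x):=\#\{b\in\ZZ:(b,q)=1,\ x\leq b/q<x+\rho\},\qquad s_q:=\int_0^1N_q=\rho\varphi(q).
\]

\begin{proposition}\label{prop:variance}
Let $w:\NN\to[0,1]$ be finitely supported, and let $s=\sum_qw_qs_q$. For $0<\eps<1/2$,
\[
\int_0^1\Big(\sum_qw_qN_q(x)-s\Big)^2dx\ll_\eps s(1+s)^\eps.
\]
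\end{proposition}

When $w$ is the indicator of a set of integers $q\leq1/\rho$, this is a case of~\cite[Theorem 2]{KMY}. We need weights and arbitrarily large $q$, so we adapt the deduction given there. Call a prime \emph{unbalanced} for $(q,r)$ if it divides $qr/(q,r)^2$, and let $\omega_t(q,r)$ count the unbalanced primes up to $t$. We quote~\cite[Proposition 7.3]{KMY}, taking $\psi(q)=\rho q\one_{\calS}(q)$ and $C=1$ there. Another proof is in~\cite{Vazquez}.

\begin{theorem}[Koukoulopoulos--Maynard--Yang]\label{thm:KMY}
Let $0<\eps<1/2$ and $\kappa>0$. For every finite $\calS\subset\NN$ and all $y,t\geq1$,
\[
\sum_{\substack{q,r\in\calS,\ \rho\lcm(q,r)\leq y\\ \omega_t(q,r)\geq\kappa\log t}}s_qs_r
\ll_{\eps,\kappa}\frac{y^{1-\eps}}t\Big(\sum_{q\in\calS}s_q\Big)^{1+\eps}.
\]
\end{theorem}

The condition on $\omega_t$ is vacuous for $t=1$. The next lemma is the counterpart of~\cite[Lemma 5.1]{KMY}.

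\begin{lemma}\label{lem:overlap}
We have $\int_0^1(N_q-s_q)^2\leq s_q$. Let $q\neq r$ and $D=\rho\lcm(q,r)$. If $D\leq1$, then $\int_0^1N_qN_r=0$. If $1<D\leq t$, then
\[
\int_0^1N_qN_r\leq s_qs_r\,e^{2L_t}\Big(1+O\Big(\frac{2^{\omega_t(q,r)}\log(2t)}D\Big)\Big),
\]
where $L_t$ is the sum of $1/p$ over the unbalanced primes $p>t$.
\end{lemma}

\begin{proof}
Let $\ell=\lcm(q,r)$, allowing $q=r$. We count the pairs of reduced fractions modulo $1$, with denominators $q$ and $r$, whose difference is $j/\ell$. By the Chinese Remainder Theorem the count is a product over the primes $p\mid\ell$. If $p$ has exponents $u>v$ in the two denominators, its factor is $\varphi(p^v)\one_{p\nmid j}$. If both exponents equal $u$, its factor is $p^{u-1}(p-2+\one_{p\mid j})$. Put $\theta_p=-1/(p-1)$ in the first case and $\theta_p=1/(p-1)^2$ in the second. Then
\begin{equation}\label{eq:overlap}
\int_0^1N_qN_r=\frac{s_qs_r}D\sum_{|j|<D}\Big(1-\frac{|j|}D\Big)\prod_{p\mid\ell}\big(1-\theta_p+\theta_pp\one_{p\mid j}\big),
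\end{equation}
and all the factors are non-negative. Comparison with an integral gives, for every $d\in\NN$,
\begin{equation}\label{eq:riemann}
1-\frac{2d}D\leq\frac dD\sum_{0<|j|<D,\ d\mid j}\Big(1-\frac{|j|}D\Big)\leq1.
\end{equation}

If $q=r$, the product in~\eqref{eq:overlap} is a convex combination of the functions $d\one_{d\mid j}$. So the terms $j\neq0$ contribute at most $s_q^2$. The term $j=0$ contributes $s_q$.

If $q\neq r$, the term $j=0$ vanishes, which settles the case $D\leq1$. Primes $p>t\geq D$ divide no other $j$ in the sum, so the product of their factors is at most $e^{2L_t}$. The product over $p\leq t$ expands as $\sum_d\beta_dd\one_{d\mid j}$, where
\[
\sum_d\beta_d=1,\qquad
\sum_dd|\beta_d|=2^{\omega_t(q,r)}\prod_{p\mid\ell,\ p\leq t}\frac p{p-1}\ll2^{\omega_t(q,r)}\log(2t).
\]
Now apply~\eqref{eq:riemann}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
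First let $w=\one_\calS$, and expand the square. The diagonal terms contribute at most $s$, and the pairs $q\neq r$ with $D\leq1$ contribute negatively. For any other pair, let $y$ be dyadic with $y/2<D\leq y$. Put $\kappa=\eps/4$, and let $t\geq y$ be the least dyadic number such that $\omega_u(q,r)<\kappa\log u$ for all dyadic $u\geq t$. Then $2^{\omega_t(q,r)}\leq t^\kappa$ and $L_t\ll(\log t)/t$, so
\[
\int_0^1N_qN_r-s_qs_r\leq O_\eps\big(s_qs_r\,t^{\eps/2}/y\big).
\]
Either $t=y$, or $\omega_{t/2}(q,r)\geq\kappa\log(t/2)$. Apply Theorem~\ref{thm:KMY} with parameters $(y,1)$ in the first case and $(y,t/2)$ in the second. These pairs contribute at most a constant times
\[
s^{1+\eps}\sum_{y\text{ dyadic}}y^{-\eps}\Big(y^{\eps/2}+\sum_{t\text{ dyadic}}t^{\eps/2-1}\Big)\ll s^{1+\eps}.
\]

For general $w$, split $\sum w_q(N_q-s_q)$ in two. The $q$ with $s_q>s$ have $\sum w_q\leq1$. By Cauchy--Schwarz, their part has mean square at most $\sum w_q\int(N_q-s_q)^2\leq s$. Place each remaining $q$ in a random set $\calS$ independently with probability $w_q$. Then $s_\calS:=\sum_{q\in\calS}s_q$ has $\EE s_\calS^2\leq2s^2$. By Jensen's inequality and the first case, this part has mean square $\ll\EE(s_\calS+s_\calS^{1+\eps})\ll s+s^{1+\eps}$.
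\end{proof}

\section{Random fractions are evenly spread}\label{sec:spread}

Here we isolate an almost sure property of $P$ that does not mention $\Psi$. It takes over the role that local ubiquity has in~\cite{Ramirez}.

Note first that $G(N)\to\infty$. Indeed, $g(n)\geq p_n(n-G(n-1))$, so if $G$ were bounded we would have $g(n)\geq1/2$ for all large $n$ with $f(n)>0$.

For a block $J$, let $\nu_J$ be the counting measure of $\{r:T(r)\in J\}\subset\TT$, and put
\[
G(J):=\sum_{n\in J}g(n),\qquad\eta_J:=\nu_J-G(J)\lambda.
\]
For a signed measure $\eta$ on $\TT$ and dyadic $H$, define a seminorm by
\[
\|\eta\|_H^2:=H\int_0^1\eta\big([x,x+1/H)\big)^2\,dx.
\]

\begin{definition*}
We call $P$ \emph{evenly spread} if for every $\eps>0$
\begin{equation}\label{eq:spread}
\sum_{J\in\calJ}\|\eta_J\|_H^2\ll_{P,\eps}U\Big(1+\frac UH\Big)^\eps,
\end{equation}
uniformly over dyadic $U,H$ and families $\calJ$ of disjoint blocks in $\{n:G(n)\leq U\}$.
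\end{definition*}

This is a square-variation bound, in the spirit of the variational Rademacher--Menshov theorem of Lewko and Lewko~\cite{LL}. It matters that the loss depends only on $U/H$. We could not afford a factor $\log U$, since $S(N)$ may diverge arbitrarily slowly.

\begin{lemma}\label{lem:block}
Let $J$ be a block, $H$ dyadic, and $V_J:=\|\nu_J-\EE\nu_J\|_H^2$. For $0<\eps<1/2$,
\[
\|\EE\eta_J\|_H^2\ll_\eps G(J)\Big(1+\frac{G(J)}H\Big)^\eps,\qquad
\EE V_J\leq G(J),\qquad
\sigma(V_J)\ll\frac{H+G(J)}{\sqrt H}.
\]
\end{lemma}

\begin{proof}
For a reduced fraction $b/q$, the probability $w_q$ that $T(b/q)\in J$ does not depend on $b$, and $\sum w_q\varphi(q)=G(J)$. So the first bound is Proposition~\ref{prop:variance} with $\rho=1/H$. In particular, the function $m(x):=\EE\nu_J([x,x+1/H))$ satisfies
\[
\int_0^1m=\frac{G(J)}H,\qquad\int_0^1(1+m)^2\ll\Big(1+\frac{G(J)}H\Big)^2.
\]

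Consider the indicators of $a\notin P_n$ for $n<\min J$, together with those of $a\in P_n$ for $n\in J$. This family is NA, and $\one_{T(r)\in J}$ is a non-decreasing function of its members with $a/n=r$. Hence the variables $\one_{T(r)\in J}$ are NA.

Let $Y(x):=\nu_J([x,x+1/H))-m(x)$. By~\eqref{eq:NA} we have $\EE Y(x)^2\leq m(x)$, which gives the second bound. We also have $\EE e^{\theta Y(x)}\leq e^{\theta^2m(x)}$ for $|\theta|\leq1$. Taking $\theta=\pm(1+m(x))^{-1/2}$ shows that $\EE Y(x)^4\ll(1+m(x))^2$.

Let $Y_\pm$ be the positive and negative parts of $Y$. Then $V_J=V_++V_-$, where
\[
V_\pm=H\int_0^{1/H}\sum_{i=0}^{H-1}Y_\pm(x+i/H)^2\,dx.
\]
For fixed $x$ the variables $Y(x+i/H)$ come from disjoint arcs, so they are NA. The functions $Y_\pm^2$ are monotonic in $Y$. Jensen's inequality and~\eqref{eq:NA} therefore give
\[
\sigma^2(V_\pm)\leq H\int_0^1\EE Y(x)^4\,dx\ll H\Big(1+\frac{G(J)}H\Big)^2.\qedhere
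\]
\end{proof}

\begin{proposition}\label{prop:spread}
For every $f$, almost every $P$ is evenly spread.
\end{proposition}

\begin{proof}
It is enough to prove~\eqref{eq:spread} almost surely with exponent $2\eps$, for each fixed $0<\eps<1/2$. Let $J_U:=\{n:G(n)\leq U\}$.

Suppose first that $H\leq U$, and put $Q=U/H$. Apply Lemma~\ref{lem:cells} to $J_U$ with the weights $g(n)$, and let $V_{Q,H}:=\sum_{J\in\calD}V_J$. Lemma~\ref{lem:block} gives
\[
\EE V_{Q,H}\ll U\log(4Q),\qquad
\EE|V_{Q,H}-\EE V_{Q,H}|\leq\sum_{J\in\calD}\sigma(V_J)\ll\frac{U\log(4Q)}{\sqrt H}.
\]
Thus the sum of $|V_{Q,H}-\EE V_{Q,H}|/(UQ^\eps)$ over all dyadic $Q$ and $H$ has finite expectation. Almost surely, then, $V_{Q,H}\ll_{P,\eps}UQ^\eps$ for all $Q$ and $H$. With the first bound of Lemma~\ref{lem:block}, this yields
\begin{equation}\label{eq:dyadicsum}
\sum_{J\in\calD}\|\eta_J\|_H^2\ll_{P,\eps}UQ^\eps\log(4Q).
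\end{equation}

Now take any family $\calJ$. Each of its blocks splits into a union of consecutive cells and at most two non-empty proper sub-blocks of cells. Decompose the unions into non-empty members of $\calD$, noting that no member is used twice. By Cauchy--Schwarz and~\eqref{eq:dyadicsum}, the unions contribute $O(UQ^\eps\log^2(4Q))$.

A cell $c$ with a non-empty proper sub-block has $G(c)\leq H$. For an arc $A$ of length $1/H$, the sub-blocks $J'$ lying in $c$ are disjoint and so satisfy
\[
\sum_{J'}|\eta_{J'}(A)|\leq\nu_c(A)+\frac{G(c)}H=\eta_c(A)+\frac{2G(c)}H.
\]
Hence $\sum_{J'}\|\eta_{J'}\|_H^2\leq2\|\eta_c\|_H^2+8G(c)$. Summing over $c$ and using~\eqref{eq:dyadicsum} finishes the case $H\leq U$.

For $H>U$, we have in the same way $\sum_{J\in\calJ}|\eta_J(A)|\leq\nu_{J_U}(A)+U/H$, so
\[
\sum_{J\in\calJ}\|\eta_J\|_H^2\leq2\|\nu_{J_U}\|_H^2+2U.
\]
Cutting an arc of length $1/U$ into $H/U$ equal parts shows that $\|\nu\|_H\leq\|\nu\|_U$ for every positive measure $\nu$. Finally, $\|\nu_{J_U}\|_U\leq\|\eta_{J_U}\|_U+\sqrt U\ll\sqrt U$ by the case $H=U$.
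\end{proof}

The Fourier coefficients of the indicator of an arc of length $1/(2H)$ have modulus $\gg1/H$ at the frequencies $|h|\leq H$. So Parseval's identity and~\eqref{eq:spread}, used with $2H$, show that an evenly spread $P$ satisfies
\begin{equation}\label{eq:fourier}
\sum_{J\in\calJ}\sum_{|h|\leq H}|\widehat\eta_J(h)|^2\ll_{P,\eps}HU\Big(1+\frac UH\Big)^\eps
\end{equation}
for the same $U$, $H$ and $\calJ$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The rest of the argument is deterministic. Fix an evenly spread $P$ and $0<\eps<1/2$. For $\psi:\NN\to[0,1/2]$ and a block $I$, let
\[
Z_I^\psi(x):=\sum_{n\in I}\eta_{\{n\}}\big(B(x,\psi(n))\big),
\]
so that $Z^\Psi_{[N]}(x)=R(x,N)-S(N)$. For dyadic $X\geq2$, let $\Gamma_X$ consist of $0$ and, for each $k\geq1$, the multiples of $2^{-k}/X$ in $(2^{-k-1},2^{-k}]$. We first treat radii in $\Gamma_X$. The idea is that those of size $2^{-k}$ act mainly on the frequencies between $2^k$ and $2^kX$.

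\begin{lemma}\label{lem:L2}
Let $\psi:\NN\to\Gamma_X$ be non-increasing, with $\sum_{n\leq N}g(n)\psi(n)\leq X$. For every family $\calI$ of disjoint blocks in $[N]$,
\[
\sum_{I\in\calI}\int_0^1Z_I^\psi(x)^2\,dx\ll_{P,\eps}X^{1+\eps}\log^2X.
\]
\end{lemma}

\begin{proof}
We drop the superscript $\psi$. Consider the non-empty blocks
\[
I_k:=\{n\leq N:2^{-k-1}<\psi(n)\leq2^{-k}\}.
\]
Let $U_k$ be the least dyadic number with $U_k\geq G(\max I_k)$, and let $u_k=2^{-k}U_k$. Since $\psi$ is non-increasing,
\begin{equation}\label{eq:uk}
\sum_ku_k\leq1+2\sum_{n\leq N}g(n)\sum_{k:\,2^{-k}<2\psi(n)}2^{-k}\leq9X.
\end{equation}
For dyadic $H\geq2$, write $h\sim H$ if $H/2<|h|\leq H$, and write $h\sim1$ if $|h|\leq1$. Put
\[
A(k,H)^2:=\sum_{I\in\calI}\sum_{h\sim H}|\widehat Z_{I\cap I_k}(h)|^2.
\]

Fix $k$ and $H$, and let $M=\max(H,2^k)$ and $L=\min(M,2^kX)$. Cut each $I\cap I_k$ into at most $2^{1-k}L$ blocks $J$, on each of which $\lfloor L\psi\rfloor/L$ has a constant value $t_J$. The Fourier coefficients of the indicator of $B(0,t)$ are $\phi_h(t)=2\int_0^t\cos(2\pi hv)\,dv$. Therefore
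\[
\widehat Z_J(h)=\phi_h(t_J)\widehat\eta_J(h)+\int_0^{1/L}\phi_h'(t_J+v)\,\widehat\eta_{J(v)}(h)\,dv,
\]
where $J(v):=\{n\in J:\psi(n)>t_J+v\}$ is again a block.

For $h\sim H$ we have $\phi_h(t_J)\ll1/M$ and $|\phi_h'|\leq2$. If $L<M$, then $L=2^kX$, so $\psi=t_J$ on $J$ and the integral vanishes. Otherwise the range of integration has length $1/M$. Apply Minkowski's inequality in the variables $(J,h)$, and then~\eqref{eq:fourier} to the family $\{J\}$ and to each family $\{J(v)\}$. This gives
\[
\sum_J\sum_{h\sim H}|\widehat Z_J(h)|^2\ll\frac{HU_k}{M^2}\Big(1+\frac{U_k}H\Big)^\eps.
\]
Write $H=2^{k+i}$, so that $U_k/H\leq9X2^{-i}$. Reassembling each $I\cap I_k$ by Cauchy--Schwarz, we find
\[
A(k,H)^2\ll u_k\frac{LH}{M^2}\Big(1+\frac{U_k}H\Big)^\eps\ll u_kX^\eps\theta_i^2,
\qquad\theta_i^2:=\min\big(2^{i/2},1,X2^{-i}\big).
\]
We have $\sum_{i\in\ZZ}\theta_i\ll\log X$. By Parseval's identity, the triangle inequality, and Young's convolution inequality,
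\[
\sum_{I\in\calI}\int_0^1Z_I^2\leq\sum_H\Big(\sum_kA(k,H)\Big)^2\ll X^\eps\Big(\sum_i\theta_i\Big)^2\sum_ku_k.
\]
The lemma follows from~\eqref{eq:uk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:spread} we may take $P$ evenly spread. Let $\Psi:\NN\to[0,1/2]$ be non-increasing, let $X\geq2$ be dyadic, and suppose $S(N_0)\leq X$. Round $\Psi$ down and up to $\Gamma_X$. This gives non-increasing functions $\Psi^-\leq\Psi\leq\Psi^+$ with $\Psi^+-\Psi^-\leq2\Psi/X$, and Lemma~\ref{lem:L2} applies to both on $[N_0]$.

Apply Lemma~\ref{lem:cells} to $[N_0]$, with weights $2g(n)\Psi(n)$, $Q=X$ and $H=1$. Let $\mathcal N$ consist of $0$ and the right endpoints of the cells. By Cauchy--Schwarz, and Lemma~\ref{lem:L2} for each partition in $\calD$,
\[
\int_0^1\max_{N\in\mathcal N}\big(Z_{[N]}^{\Psi^\pm}\big)^2\ll\log X\sum_{I\in\calD}\int_0^1\big(Z_I^{\Psi^\pm}\big)^2\ll X^{1+\eps}\log^4X.
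\]
For each $N\leq N_0$ there are $N^-\leq N\leq N^+$ in $\mathcal N$ with $S(N^+)-S(N^-)\leq1$. The count $R$ increases with $N$ and with the radii, and rounding changes $S$ by at most $2$. Hence
\[
Z_{[N^-]}^{\Psi^-}(x)-3\leq R(x,N)-S(N)\leq Z_{[N^+]}^{\Psi^+}(x)+3.
\]
The constants do not depend on $N_0$, so by monotone convergence
\[
\int_0^1\sup_{N:\,S(N)\leq X}\big(R(x,N)-S(N)\big)^2dx\ll X^{1+\eps}\log^4X.
\]
Divide by $X^{1+2\eps}$ and sum over dyadic $X$. The sum converges, so for almost every $x$ the supremum is $O(X^{1+2\eps})$, uniformly in $X$. Take $X\asymp1+S(N)$, and let $\eps$ run through a sequence tending to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Let $\Psi'(n)=\min(\Psi(n),1/(2+G(n)))$, which is non-increasing and tends to $0$. For irrational $x$, each rational $r$ satisfies $|x-r|<\Psi'(n)$ for only finitely many $n$. So $x\in W^P(\Psi')$ exactly when the count $R(x,N)$ for $\Psi'$ is unbounded, and Theorem~\ref{thm:main} proves the corollary for $\Psi'$.

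If $\sum g\Psi'$ diverges, then so does $\sum g\Psi$, and $W^P(\Psi)\supset W^P(\Psi')$ has full measure. If $\sum g\Psi'$ converges, then $G(n)\Psi'(n)\to0$ by dominated convergence, so $\Psi(n)=\Psi'(n)$ for all large $n$.
\end{proof}

\begin{remark}
To see that $\eps=0$ is not allowed in Theorem~\ref{thm:main}, take $f\equiv1$ and $\Psi(n)=1/(2n)$. Then $1-g(n)\leq\sum_{m<n}(m,n)/(mn)\ll n^{-1/2}$, so $\sum(1-g(n))\Psi(n)$ converges. It follows that $S(N)=\log N+O(1)$, and that for almost every $(P,x)$ only finitely many solutions repeat an earlier fraction. For irrational $x$, the number of solutions counted with repetition is a sum of independent indicators with means $1/n$. By the law of the iterated logarithm, it is almost surely not $\log N+O(\sqrt{\log N})$. Now use Fubini's theorem.
\end{remark}

\section{Proof of Theorem~\ref{thm:which}}\label{sec:which}

We now compare $F(N)$, the number of choices made up to denominator $N$, with $G(N)$, the expected number of distinct rationals they produce.

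\begin{proof}[Proof of part (a)]
We always have $g\leq f$. If $G\gg F$, partial summation shows that $\sum f\Psi$ and $\sum g\Psi$ converge together for non-increasing $\Psi$, and Corollary~\ref{cor:dichotomy} applies. Otherwise, choose $N_i$ with $1\leq G(N_i)\leq2^{-i}F(N_i)$, and let $\Psi=\sum_{i\geq1}\one_{[N_i]}/F(N_i)$. Then $\sum f\Psi=\infty$ and $\sum g\Psi\leq1$, so $W^P(\Psi)$ is almost surely null.
\end{proof}

\begin{proof}[Proof of part (b)]
The term $q=n$ in the definition of $g$ gives $g(n)\geq f(n)\varphi(n)/n$. By Cauchy--Schwarz and $\sum_{n\leq N}n/\varphi(n)\ll N$,
\[
F(N)^2\leq G(N)\sum_{n\leq N}\frac{nf(n)}{\varphi(n)}\ll G(N)\,N\max_{n\leq N}f(n).
\]
This settles the first case.

Next suppose $F(n)\leq Cn$ for all $n$. Let $Y=F(N)/(2C)$, and let $m_q$ be the sum of $p_n$ over the multiples $n$ of $q$ in $(Y,N]$. Then $m_q\leq F(N)/Y=2C$, so
\[
G(N)\geq\sum_q\varphi(q)(1-e^{-m_q})\gg_C\sum_q\varphi(q)m_q=\sum_{Y<n\leq N}f(n)\geq\frac{F(N)}2.
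\]

Finally, let $f$ be non-decreasing, $N$ large, and $L=\lfloor\sqrt N/2\rfloor$. On $[N]$, the function $\min(f(n),f(N-L))$ is a sum of indicators of blocks of length greater than $L$. The mean of $\varphi(n)/n$ on such a block is $\gg1$, because $\sum_{n\leq N}\varphi(n)/n=6N/\pi^2+O(\log N)$. Hence $G(N)\gg F(N-L)$. On the other hand, a fraction that can be written with two denominators in $(N-L,N]$ has reduced denominator less than $L$. There are at most $L^2$ such fractions, so
\[
G(N)\geq\sum_{N-L<n\leq N}p_n(n-L^2)\geq\frac{F(N)-F(N-L)}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (c)]
We use the theorem of Erd\H os~\cite{Erdos} that the density of the integers with a divisor in $(D,2D]$ tends to $0$ as $D\to\infty$.

Fix $0<\delta<1$. Let $M$ be the least common multiple of the integers $d\in(D,(1+\delta/2)D]$, and let $\calA$ be the set of the quotients $M/d$. For $t\in\NN$, a fraction $j/(tM)$ can be written with denominator $tM/d$ exactly when $d\mid j$. Also, $\sum_{n\in t\calA}n\sim tM\log(1+\delta/2)$ as $D\to\infty$. We can therefore fix $D$ such that, for every $t$, the denominators in $t\calA$ produce at most $\delta\sum_{n\in t\calA}n$ distinct fractions in $(0,1]$.

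For large $N$, the block $J=(N,(1+\delta)N]$ contains $\gg_\delta N$ of the dilates $t\calA$. Each dilate meets at most $(\#\calA)^2$ others, so $J$ contains $\gg_\delta N$ disjoint ones, each with sum $\asymp_\delta N$. Since $N^{-1}\sum_Jh\to\infty$ and $N^{-2}\sum_Jh\to0$, for $N\geq N(\delta)$ we can select some of them whose total sum is within $\delta\sum_Jh$ of $\sum_Jh$. Put $f(n)=n$ on the selected dilates, and $f(n)=0$ on the rest of $J$.

Do this on consecutive blocks $(N_i,N_{i+1}]$, where $N_{i+1}=\lfloor(1+\delta_i)N_i\rfloor$ and $\delta_i\to0$ so slowly that $N_i\geq N(\delta_i)$. Put $f=0$ on $[N_1]$. Then
\[
F(N_i)\sim\sum_{n\leq N_i}h(n),\qquad G(N_i)=o(F(N_i)).
\]
As $h(n)/n$ is non-increasing, $\sum_{n\leq N_{i+1}}h(n)=(1+O(\delta_i))\sum_{n\leq N_i}h(n)$. So the first relation extends to all $N$. The second, with part (a), shows that~\eqref{eq:rkt} fails.
\end{proof}

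\section{Proof of Theorem~\ref{thm:points}}\label{sec:points}

From now on $f$ is regular, and constants may depend on it. For $j\geq1$ put
\[
\Phi_j:=2^jf(2^j),\qquad b_j(x):=\frac{f(2^j)}{q_x(2^j)}.
\]
By condensation, $x\in\calB_f$ if and only if $\sum b_j(x)<\infty$. For $0\leq\xi\leq1$ and $\gamma\in\RR$, let
\[
A_j(\xi,\gamma):=\bigcup_{2^j\leq n<2^{j+1}}\ \bigcup_{a\in P_n}B\Big(\frac{a+\gamma}n,\frac\xi{\Phi_j}\Big).
\]
Given a non-increasing $\Psi$, set $\xi_j^-=\min(1,\Phi_j\Psi(2^{j+1}))$ and $\xi_j^+=\min(1,\Phi_j\Psi(2^j))$. The series $\sum f\Psi$, $\sum\xi_j^-$ and $\sum\xi_j^+$ converge or diverge together. Within $(0,1)$ we have
\begin{equation}\label{eq:sandwich}
\limsup_jA_j(\xi_j^-,\gamma)\subset W^P(\Psi,\gamma)\subset\limsup_jA_j(\xi_j^+,\gamma),
\end{equation}
where the second inclusion is asserted only when the series converge.

\begin{lemma}\label{lem:hit}
There are $c,C>0$ such that, for all irrational $x$ and all $j,\xi,\gamma$ as above,
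\[
c\xi-Cb_j(x)\leq\PP\big(x\in A_j(\xi,\gamma)\big)\leq C\big(\xi+b_j(x)\big).
\]
\end{lemma}

\begin{proof}
Let $N=2^j$, and let $u/q$ be a convergent of $x$ with $q=q_x(N)$. For $0\leq i<q$ we have $|ix-iu/q|<1/q$, and $(i,a)\mapsto iu/q-a$ is a bijection from $\{0,\dots,q-1\}\times\ZZ$ to $q^{-1}\ZZ$. So, as $n$ runs through $q$ consecutive integers, the number of pairs $(a,n)$ with $|nx-a-\gamma|<\delta$ is within $3$ of $2\delta q$. The range $N\leq n<2N$ contains $\lfloor N/q\rfloor$ disjoint such runs and is covered by $\lceil N/q\rceil$ of them. The number of pairs in that range is therefore between $\delta N-3N/q$ and $4\delta N+6N/q$.

Let $m$ be the expected number of balls in the definition of $A_j(\xi,\gamma)$ that contain $x$. In our range $p_n\asymp f(N)/N$ and $\xi/f(N)\leq n\xi/\Phi_j\leq2\xi/f(N)$. Hence
\[
\tfrac12\big(\xi-3b_j(x)\big)\leq m\ll\xi+b_j(x).
\]
By~\eqref{eq:NA}, the probability in question lies between $1-e^{-m}$ and $m$. The lemma follows, since $\xi\leq1$.
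\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
The sets $A_j$ are independent for different $j$. For $x\in\calB_f$, the dichotomy therefore follows from~\eqref{eq:sandwich}, Lemma~\ref{lem:hit} and the two Borel--Cantelli Lemmas.

Suppose $x\notin\calB_f$. Its convergents $a_k/q_k$ satisfy
\[
\frac1{2q_kq_{k+1}}<\Big|x-\frac{a_k}{q_k}\Big|<\frac1{q_kq_{k+1}}.
\]
Define $\Psi_0(n)=1/(q_kq_{k+1})$ for $q_k\leq n<q_{k+1}$.

If $\sum f\Psi_0=\infty$, let $\Psi(n)=\Psi_0(2n)/2$. Then $\sum f\Psi=\infty$ by regularity. Let $q_k\leq2n<q_{k+1}$. If $a/n=a_k/q_k$, then $|x-a/n|>\Psi(n)$. Otherwise,
\[
\Big|x-\frac an\Big|\geq\frac1{nq_k}-\frac1{q_kq_{k+1}}>\Psi(n).
\]
So $x\notin W^P(\Psi)$ for every $P$.

Now suppose $\sum f\Psi_0<\infty$. Each multiple $n$ of $q_k$ in $[q_k,q_{k+1})$, $k\geq1$, gives a solution for $\Psi_0$ whenever $na_k/q_k\in P_n$. These events are independent. Since $p_{n'}\ll p_n$ for $n\leq n'<n+q_k$, their probabilities add up to
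\[
\sum_{k\geq1}\sum_{\substack{q_k\leq n<q_{k+1}\\ q_k\mid n}}p_n\gg\sum_{n\geq q_1}\frac{p_n}{q_x(n)}=\infty.
\]
So $x\in W^P(\Psi_0)$ almost surely. In both cases the dichotomy fails at $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:measures}}\label{sec:measures}

We discretize $(\Psi,\gamma)$ and take a weighted union bound over the discretizations. Condition~\eqref{eq:dini} makes the total cost of both steps finite.

The set $\calB_f$ is the union of the sets $\{\sum_jb_j\leq M\}$, $M\in\NN$. It is enough to treat the normalized restrictions of $\mu$ to those of positive measure. So we may assume that the numbers $\beta_j:=\int b_j\,d\mu$ are summable. We may also confine $\gamma$ to one interval $[l,l+1)$ with $l\in\ZZ$. Put
\[
\tau_j:=\sup_x\mu\big(B(x,2^{-j})\big).
\]
This sequence is non-increasing, and summable by~\eqref{eq:dini}. Averaging over $x$ shows that $\tau_j\geq2^{-j}$.

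A \emph{code} consists of a number $\gamma\in[l,l+1)$ and a sequence of integers $0\leq e_j\leq1/\tau_j$. To a code we attach
\[
\gamma_j:=4^{-j}\lfloor4^j\gamma\rfloor,\qquad\xi_j:=e_j\tau_j,\qquad A_j:=A_j(\xi_j,\gamma_j).
\]
Note that $\gamma_j$ takes $4^j$ values and determines $\gamma_1,\dots,\gamma_{j-1}$. Let $\calF_j$ be the $\sigma$-algebra generated by the $P_n$ with $n<2^{j+1}$.

\begin{lemma}\label{lem:codes}
Suppose that for each code we have $\calF_j$-measurable random variables $D_j$, such that $D_j$ depends on the code only through $(\gamma_j,e_1,\dots,e_j)$ and $\EE(e^{D_j/\tau_j}\mid\calF_{j-1})\leq1$. Then almost surely, for every $\delta>0$,
\[
\sum_{j\leq J}D_j\leq\delta\sum_{j\leq J}\xi_j+O_{P,\delta}(1)\qquad\text{for all codes and all }J.
\]
\end{lemma}

\begin{proof}
It is enough to treat a fixed $\delta$. Let
\[
\Sigma_J:=\sum_{(\gamma_J,e_1,\dots,e_J)}\exp\Big(\sum_{j\leq J}\big(D_j/\tau_j-\delta e_j\big)\Big).
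\]
Then $\EE\Sigma_J\leq\Lambda^J$, where $\Lambda=4/(1-e^{-\delta})$. So $\sum_J(2\Lambda)^{-J}\Sigma_J$ is almost surely finite, and there is $C'=C'(P,\delta)>0$ with $\Sigma_J\leq e^{C'J}$ for all $J\geq1$. For every code, all partial sums of the sequence $D_j/\tau_j-\delta e_j-C'$ are therefore non-positive. By partial summation, this remains true after multiplying the terms by the positive non-increasing weights $\tau_j$. The lemma follows, with the constant $C'\sum\tau_j$.
\end{proof}

\begin{proposition}\label{prop:codes}
Almost surely, for every code, $\mu(\limsup A_j)$ is $1$ or $0$ according as $\sum\xi_j$ diverges or converges.
\end{proposition}

\begin{proof}
For $0\leq i<2^j$, let $A_{j,i}$ be the union of the balls of $A_j$ with centres in the arc $[i2^{-j},(i+1)2^{-j})$. The radii are at most $2^{-j}$, so $\mu(A_{j,i})\leq2\tau_j$, and no point lies in more than three of the $A_{j,i}$. For a Borel set $K$ put $\Xi_j(K):=\sum_i\mu(K\cap A_{j,i})$. Then
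\begin{equation}\label{eq:three}
\mu(K\cap A_j)\leq\Xi_j(K)\leq3\mu(K\cap A_j).
\end{equation}
For fixed $K$, the summands of $\Xi_j(K)$ are non-decreasing functions of disjoint families of the indicators of $a\in P_n$, so they are NA. On $[0,1]$ we have $e^y\leq1+2y$ and $e^{-y}\leq1-y/2$. Thus~\eqref{eq:NA} gives
\begin{equation}\label{eq:mgf}
\EE e^{\Xi_j(K)/(2\tau_j)}\leq e^{\EE\Xi_j(K)/\tau_j},\qquad
\EE e^{-\Xi_j(K)/(2\tau_j)}\leq e^{-\EE\Xi_j(K)/(4\tau_j)}.
\end{equation}
Also, $A_j$ and the $A_{j,i}$ are independent of $\calF_{j-1}$.

For convergence, apply Lemma~\ref{lem:codes} to $D_j=\frac12\Xi_j(\TT)-\EE\Xi_j(\TT)$. By~\eqref{eq:three} and Lemma~\ref{lem:hit}, $\EE\Xi_j(\TT)\leq3C(\xi_j+\beta_j)$. So almost surely, every code with $\sum\xi_j<\infty$ has $\sum\mu(A_j)\leq\sum\Xi_j(\TT)<\infty$, and hence $\mu(\limsup A_j)=0$.

For divergence, let $K_j=\TT\setminus(A_1\cup\dots\cup A_{j-1})$, which is determined by $\calF_{j-1}$. Let $\Xi_j=\Xi_j(K_j)$ and $K_\infty=\bigcap_jK_j$. The sets $K_j\cap A_j$ are disjoint, so~\eqref{eq:three} and Lemma~\ref{lem:hit} give
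\[
\sum_j\Xi_j\leq3,\qquad\EE(\Xi_j\mid\calF_{j-1})\geq c\xi_j\mu(K_j)-C\beta_j.
\]
By~\eqref{eq:mgf}, Lemma~\ref{lem:codes} applies to $D_j=\frac14\EE(\Xi_j\mid\calF_{j-1})-\frac12\Xi_j$. Almost surely, then,
\[
\frac c4\,\mu(K_\infty)\sum_{j\leq J}\xi_j\leq\delta\sum_{j\leq J}\xi_j+O_{P,\delta}(1)
\]
for all codes, all $J$ and all $\delta>0$. If $\sum\xi_j=\infty$, this forces $\mu(K_\infty)=0$. The same conclusion holds for the codes obtained by changing finitely many $e_j$ to $0$. Hence $\mu(\limsup A_j)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
Let $P$ satisfy Proposition~\ref{prop:codes}, and let $\Psi$ and $\gamma$ be given. Replacing $\gamma$ by $\gamma_j$ moves the centres in $A_j(\xi,\gamma)$ by at most $8^{-j}\leq\tau_j/\Phi_j$.

If $\sum f\Psi=\infty$, take $e_j=\max(0,\lfloor\xi_j^-/\tau_j\rfloor-1)$. Then $A_j\subset A_j(\xi_j^-,\gamma)$ and $\xi_j\geq\xi_j^--2\tau_j$, so $\sum\xi_j=\infty$.

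If $\sum f\Psi<\infty$, take $e_j=\lceil\xi_j^+/\tau_j\rceil+1$ for large $j$, and $e_j=0$ otherwise. Then $\xi_j\leq\xi_j^++2\tau_j$, so this is a code with $\sum\xi_j<\infty$, and $A_j\supset A_j(\xi_j^+,\gamma)$ for large $j$.

In both cases we conclude by~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frostman}]
All the measures in question satisfy~\eqref{eq:dini} and have no atoms. For $v>2$, let $E_v$ be the set of irrationals in $(0,1)$ with $|x-a/q|<q^{-v}$ for infinitely many fractions $a/q$. An irrational outside $E_v$ has $q_{k+1}\leq q_k^{v-1}$ for large $k$, so $q_x(n)\gg_xn^{1/(v-1)}$. It therefore lies in $\calB_f$ if $\alpha(v-1)<1$.

If $s>2\alpha/(1+\alpha)$, we can choose such a $v$ with $vs>2$. Then $\mu(E_v)=0$ by the Borel--Cantelli Lemma. For the Cantor measure, Weiss~\cite{Weiss} proved that $\mu(E_v)=0$ for every $v>2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

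The two examples fail for different reasons. The first measure lives too close to rationals with small denominators. The second is so thin that $\Psi$ can be fitted to $P$.

\begin{proof}[Proof of part (a)]
Choose $v$ with $1+1/\alpha<v<2/s$. By the Jarn\'ik--Besicovitch theorem, $E_v$ has Hausdorff dimension $2/v>s$. By Frostman's lemma, it carries a probability measure with $\mu(B(x,r))\ll r^s$. Let $\Psi(n)=n^{-\alpha v}$, so that $\sum f\Psi<\infty$.

Let $x\in E_v$, and suppose $|x-a/q|<q^{-v}$ with $q$ large. Each multiple $n\leq q^{1/\alpha}$ of $q$ has $\Psi(n)\geq q^{-v}$, so it gives a solution with probability at least $p_n\geq q^{1-1/\alpha}$. There are $\lfloor q^{1/\alpha-1}\rfloor$ such multiples, and their probabilities add up to at least $1/2$. Since $q$ can be arbitrarily large, the sum over all $n$ of the probability of a solution diverges. By independence, $x\in W^P(\Psi)$ almost surely. Fubini's theorem finishes the proof.
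\end{proof}

\begin{proof}[Proof of part (b)]
Let $K$ be the set of continued fractions $[0;c_1,c_2,\dots]$ with $c_i\in\{1,2\}$ for dyadic $i$ and $c_i=1$ for all other $i$. Let $\mu$ be the measure obtained by choosing the free digits independently and uniformly. Since $\calB_f\neq\emptyset$ and $q_x(n)\leq n$, we have $\sum f(n)/n^2<\infty$. Points of $K$ have $q_x(n)\gg n$, so $K\subset\calB_f$.

Two points of $K$ that first differ in the $i$th digit are at a distance between $C_0^{-i}$ and $C_02^{-i}$, for an absolute constant $C_0$. So for $r<1/2$ we have $\mu(B(x,r))\ll1/\log(1/r)$, and $K$ is covered by $O(\log(1/r))$ balls of radius $r$ centred in $K$.

Let $\Psi(N)$ be the distance from $K$ to $\{a/n:n\leq N,\ a\in P_n\}$. This function is non-increasing, and $K\cap W^P(\Psi)=\emptyset$. It remains to show that $\sum\Phi_j\Psi(2^j)$ diverges almost surely.

The points $x\in K$ are uniformly badly approximable. So the numbers $nx-a$, with $0\leq n\leq N$ and $a\in\ZZ$, are spaced $\gg1/N$ apart, and one of them is $0$. Hence only $O(N^2r)$ pairs with $1\leq n\leq N$ satisfy $|x-a/n|<2r$. Summing over dyadic ranges, the expected number of such pairs with $a\in P_n$ and $n\leq2^j$ is $O(\Phi_jr)$. Our cover of $K$ now gives
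\[
\PP\big(\Psi(2^j)<r\big)\ll\Phi_jr\log(1/r).
\]
Fix $\delta>0$ and take $r=\delta/(j\Phi_j)$. For all large $j$, the event $\Phi_j\Psi(2^j)<\delta/j$ has probability $O(\delta)$. If $\sum\Phi_j\Psi(2^j)$ converges, these events occur for a set of $j$ of logarithmic density $1$. By Fatou's lemma, that has probability $O(\delta)$. Let $\delta\to0$.
\end{proof}

\end{document}
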